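# A short proof of the Chen–Li finiteness theorem for $L^2$ Dolbeault cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering two questions of Ohsawa, Chen and Li proved that the maximal $L^2$ Dolbeault cohomology of a line bundle is finite dimensional in bidegree $(n,q)$, $q\ge1$, if the curvature equals the metric outside a compact set and the manifold either admits a complete Kähler metric or is weakly 1-complete. The given metric may be incomplete and the fibre metric may be singular. We give a short proof of both theorems in full generality. One orthogonal projection shows that the classical fundamental estimate holds for the incomplete metric itself, and a local argument gives compactness for singular weights.

## 1. Introduction

Let $M$ be a connected complex manifold of dimension $n\geq1$ with a smooth Hermitian metric $\omega$, not necessarily complete. Let $E$ be a holomorphic line bundle with a possibly singular Hermitian metric $h$. We assume that the local weights $\varphi=-\log|e|_h^2$ are quasi-plurisubharmonic (locally psh plus smooth) and not identically $-\infty$. The curvature current is $\Theta_h=i\partial\bar\partial\varphi$.

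Let $L^2_q$ be the Hilbert space of square-integrable $E$-valued $(n,q)$-forms. We write $\|u\|$ for its norm and $\|u\|_K$ for the norm over $K\subset M$. The operator $\bar\partial$ always has its maximal domain, consisting of the $L^2$ forms whose distributional $\bar\partial$ is in $L^2$. Its Hilbert adjoint is $\bar\partial^*$. Fix $1\le q\le n$ and put

$$
Z=\{v\in L^2_q:\bar\partial v=0\},\qquad H^{n,q}_{(2)}=Z\big/\operatorname{Im}\big(\bar\partial:L^2_{q-1}\to L^2_q\big).
$$

**Theorem.** *Suppose that there is a compact set $S\subset M$ such that*

*(a) $\Theta_h=\omega$ on $M\setminus S$ in the sense of currents;*

*(b) $M$ has a complete Hermitian metric $\widehat\omega$ that is Kähler on $M\setminus S$.*

*Then $H^{n,q}_{(2)}$ is finite dimensional, and $\bar\partial:L^2_{q-1}\to L^2_q$ has closed range.*

This contains both finiteness theorems of Chen and Li [CL]. In the first, they assume (a) and that $M$ has a complete Kähler metric, so (b) holds. In the second, they assume (a) and that $M$ has a smooth psh exhaustion $\rho$, which we may take nonnegative. In that case set

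$$
\widehat\omega=\omega+i\partial\bar\partial(\rho^2)\ \ge\ \omega+2i\,\partial\rho\wedge\bar\partial\rho .
$$

This metric is Kähler off $S$ by (a). It is complete because the exhaustion $\rho$ has bounded gradient.

### Previous results

For $S=\emptyset$ the cohomology vanishes, by Demailly [D1] and Ohsawa [O2]. The approximating metrics $\omega_\varepsilon=\omega+\varepsilon\widehat\omega$ used below come from that work. Ohsawa [O1] proved finiteness of ordinary cohomology on weakly 1-complete manifolds for line bundles positive outside a compact set; see also Demailly [D2]. For complete $\omega$ and smooth $h$, the theorem follows from Hörmander's compactness method [H1]; see [MM, Theorem 3.1.8] and [O4, Theorem 2.4]. Ohsawa [O3] asked about incomplete $\omega$.

To my knowledge, the only previous proof in the incomplete case is that of [CL]. It has two stages.

1. For smooth $h$, the Bochner–Kodaira–Nakano identity with torsion and elliptic estimates uniform in $\varepsilon$ give an estimate modulo finitely many fixed functionals. The $\bar\partial$-equation is then solved for each $\omega_\varepsilon$ up to a finite-dimensional error. A criterion for operators on varying Hilbert spaces cancels these errors before passing to the limit.
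2. Singular $h$ is reduced to smooth $h$ using a quotient of fine resolutions, coherence of multiplier ideals, the Cartan–Serre theorem on a possibly non-reduced compact space, and a long exact sequence.

### What is new

The contribution of this note is a simpler proof, which uses none of the tools listed in these two stages. Put $D=Z\cap\operatorname{Dom}\bar\partial^*$. We prove two independent statements about the *given* metrics $\omega$ and $h$.

**Proposition A (estimate at infinity).** *Under (a) and (b), there are a compact set $K$ and a constant $C$ such that*

$$
\|v\|^2\le 2\|\bar\partial^*v\|^2+C\|v\|_K^2\qquad\text{for all }v\in D.
$$

**Proposition B (local compactness).** *Let $K\subset M$ be compact. Every sequence $v_j\in D$ with $\|v_j\|+\|\bar\partial^*v_j\|$ bounded has a subsequence that is Cauchy for $\|\cdot\|_K$.*

The main simplification is that we let $\varepsilon\to0$ in the a priori estimate, before any compactness argument. This is made possible by the projection argument of Lemma 1. Afterwards only one metric remains, so no finite-dimensional spaces have to be controlled as $\varepsilon$ varies. Proposition B is proved in a coordinate ball, for smooth and singular weights at once.

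The theorem then follows by Hörmander's standard argument [H1, §1.1].

*Proof of the Theorem from A and B.* Regard $\bar\partial$ as a closed, densely defined operator $T:L^2_{q-1}\to Z$ (see §2). Its adjoint $T^*$ is $\bar\partial^*$ with domain $D$.

Let $v_j\in D$ be bounded with $T^*v_j\to0$. By B, a subsequence is Cauchy over the set $K$ of A. Applying A to the differences $v_j-v_l$ shows that this subsequence converges in $Z$.

In particular the unit ball of $\mathcal H=\ker T^*$ is compact, so $\dim\mathcal H<\infty$. Moreover $\|v\|\le C'\|T^*v\|$ on $D\cap\mathcal H^\perp$ for some $C'$. Otherwise there would be unit vectors $v_j\in D\cap \mathcal H^\perp$ with $T^*v_j\to0$. Since $T^*$ is closed, a subsequence would converge to a unit vector in $\mathcal H\cap\mathcal H^\perp$, which is impossible.

Thus $T^*$ has closed range. By the closed range theorem, $\operatorname{Im}T=Z\cap\mathcal H^\perp$. This space is closed, and $H^{n,q}_{(2)}\cong\mathcal H$. ∎

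## 2. Classical tools

The local weights are locally bounded above, so convergence in $L^2_q$ implies convergence of distributions. Hence $\bar\partial$ is closed. It is also densely defined. Indeed, $e^{-\varphi}$ is integrable near every point where $\varphi>-\infty$ [H2, §4.4], so it is locally integrable on an open set of full measure. Test forms supported in that set are dense and lie in the domain. These remarks hold for every Hermitian metric on $M$.

By (a), $\omega$ is Kähler on $M\setminus S$. Also $h$ is smooth there, by Weyl's lemma, because its weights have smooth Laplacian.

We use four textbook facts.

**(F1) Nakano's inequality.** Let $\omega'$ be a complete Hermitian metric on $M$, and let $\mu:M\to[0,1]$ be continuous. Suppose that on $M\setminus S$ the metric $\omega'$ is Kähler, $h$ is smooth, and $\Theta_h\ge\mu\omega'$. Then, with everything computed for $\omega'$, each $(n,q)$-form $w\in\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*$ that vanishes near $S$ satisfies

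$$
\int_M\mu|w|^2\,dV\le\|\bar\partial w\|^2+\|\bar\partial^*w\|^2 .
$$

For test forms on $M\setminus S$, this follows from the Kähler case of the Bochner–Kodaira–Nakano identity [D3, Ch. VII, §§1–2]. It extends to $w$ by the Andreotti–Vesentini approximation [D3, Ch. VIII, Theorem 3.2]. That approximation cuts off and mollifies, so the supports stay away from $S$.

The other three facts are local. For $X\subset\mathbb C^n$ and a $(0,r)$-form $a=\sum_Ja_J\,d\bar z_J$, with $J$ increasing, let $\|a\|_{X,\varphi}^2=\sum_J\int_X|a_J|^2e^{-\varphi}$. Write $L^2(X,\varphi)$ for the corresponding space.

**(F2) Hörmander's theorem** [H1, Theorem 2.2.3]. Let $\Omega\subset\mathbb C^n$ be a bounded convex domain of diameter $\delta$, and let $\varphi$ be psh on $\Omega$. Every $\bar\partial$-closed $(0,r)$-form $f\in L^2(\Omega,\varphi)$, $r\ge1$, equals $\bar\partial a$ for some $a$ with $\|a\|_{\Omega,\varphi}\le2\delta\|f\|_{\Omega,\varphi}$.

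**(F3) The Morrey–Kohn–Hörmander inequality** [H1, §2.1]. Let $B$ be a ball and let $\varphi$ be smooth and psh near $\overline B$. Let $\bar\partial^*_\varphi$ be the Hilbert adjoint in $L^2(B,\varphi)$. Every $(0,r)$-form $a\in\operatorname{Dom}\bar\partial\cap\operatorname{Dom}\bar\partial^*_\varphi$, $r\ge1$, satisfies

$$
\sum_J\|\bar\partial a_J\|^2_{B,\varphi}\le\|\bar\partial a\|^2_{B,\varphi}+\|\bar\partial_\varphi^*a\|^2_{B,\varphi}.
$$

This comes from the identity underlying (F2), on dropping the nonnegative Hessian and boundary terms.

**(F4) Ideals are closed** (H. Cartan; [H2, §6.3]). If holomorphic functions $F_j$ converge to $F$ uniformly near $x$, and their germs lie in an ideal $I\subset\mathcal O_x$, then so does the germ of $F$. Indeed, $I=\bigcap_k(I+\mathfrak m_x^k)$ by Krull's theorem, and membership in $I+\mathfrak m_x^k$ is a linear condition on finitely many Taylor coefficients.

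## 3. The estimate at infinity

For $\varepsilon>0$, the metric $\omega_\varepsilon=\omega+\varepsilon\widehat\omega$ is complete, and it is Kähler off $S$. A subscript $\varepsilon$ indicates that $\omega$ is replaced by $\omega_\varepsilon$, with $h$ unchanged.

Let $\lambda_1,\dots,\lambda_n\ge1$ be the eigenvalues of $\omega_\varepsilon$ with respect to $\omega$, and put $\mu_\varepsilon=1/\max_j\lambda_j$. Then $\omega\ge\mu_\varepsilon\omega_\varepsilon$, and $\mu_\varepsilon\to1$ locally uniformly as $\varepsilon\to0$. In an $\omega$-orthonormal frame diagonalizing $\omega_\varepsilon$, an $(n,r)$-form $u$ satisfies

$$
|u|_\varepsilon^2\,dV_\varepsilon=\sum_J\Big(\prod_{j\in J}\lambda_j^{-1}\Big)|u_J|_h^2\,dV.
$$

Hence

$$
\mu_\varepsilon^{\,n}\,|u|^2dV\le|u|_\varepsilon^2\,dV_\varepsilon\le|u|^2dV. \tag{1}
$$

Suppose that $\|u_\varepsilon\|_\varepsilon$ is bounded as $\varepsilon\to0$. By (1) and a diagonal argument, along some sequence $\varepsilon\to0$ the forms $u_\varepsilon$ converge weakly in $L^2$ over every compact set. Any such local weak limit $u$ satisfies

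$$
\|u\|\le\liminf\|u_\varepsilon\|_\varepsilon, \tag{2}
$$

because (1) gives this bound for $\|u\|_L$ for every compact $L$.

**Lemma 1.** *Let $v\in D$. There are $\bar\partial$-closed forms $v_\varepsilon\in\operatorname{Dom}\bar\partial^*_\varepsilon$ such that, along some sequence $\varepsilon\to0$,*

$$
\|v_\varepsilon-v\|_\varepsilon^2+\|\bar\partial_\varepsilon^*v_\varepsilon-\bar\partial^*v\|_\varepsilon^2\longrightarrow0 .
$$

*Proof.* Let $G\subset L^2_{q-1}\oplus L^2_q$ be the graph of $\bar\partial$, and let $G_\varepsilon$ be the corresponding graph for $\omega_\varepsilon$. By the definition of the adjoint,

$$
G^\perp=\{(-\bar\partial^*w,w):w\in\operatorname{Dom}\bar\partial^*\},
$$

and likewise for $G_\varepsilon^\perp$.

Put $x=(-\bar\partial^*v,v)\in G^\perp$. By (1), $\|x\|_\varepsilon\le\|x\|$. We may therefore decompose $x$ orthogonally for $\omega_\varepsilon$:

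$$
x=p_\varepsilon+x_\varepsilon,\qquad p_\varepsilon=(u_\varepsilon,\bar\partial u_\varepsilon)\in G_\varepsilon,\qquad x_\varepsilon=(-\bar\partial_\varepsilon^*v_\varepsilon,v_\varepsilon)\in G_\varepsilon^\perp .
$$

The form $v_\varepsilon=v-\bar\partial u_\varepsilon$ is $\bar\partial$-closed, and the quantity to be estimated is $\|p_\varepsilon\|_\varepsilon^2$. By Pythagoras' theorem,

$$
\|p_\varepsilon\|_\varepsilon^2+\|x_\varepsilon\|_\varepsilon^2\le\|x\|^2. \tag{3}
$$

So along some sequence $\varepsilon\to0$, the pairs $p_\varepsilon$ have a local weak limit $p$, and $\|p\|<\infty$ by (2). The second component of $p$ is the distributional $\bar\partial$ of the first. Since $\bar\partial$ has its maximal domain, $p\in G$. Thus $p\perp x$, and (2) gives

$$
\|x\|\le\|x-p\|\le\liminf\|x_\varepsilon\|_\varepsilon .
$$

Comparing this with (3) gives $\|p_\varepsilon\|_\varepsilon\to0$. ∎

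This argument is in the spirit of the monotone convergence theorems for quadratic forms. See [B] for a related use of Mosco convergence with degenerating Hermitian metrics.

*Proof of Proposition A.* Choose a smooth function $\theta:M\to[0,1]$ that vanishes near $S$ and for which $K=\operatorname{supp}(1-\theta)$ is compact. Put $c=\sup|\bar\partial\theta|$. Since $\omega_\varepsilon\ge\omega$, we also have $|\bar\partial\theta|_\varepsilon\le c$.

Let $v\in D$ and take $v_\varepsilon$ from Lemma 1. By the Leibniz rule and (1), $\theta v_\varepsilon$ lies in the domains of $\bar\partial$ and $\bar\partial_\varepsilon^*$ for $\omega_\varepsilon$, and

$$
\|\bar\partial(\theta v_\varepsilon)\|_\varepsilon\le c\|v_\varepsilon\|_K,\qquad
\|\bar\partial^*_\varepsilon(\theta v_\varepsilon)\|_\varepsilon\le\|\bar\partial^*_\varepsilon v_\varepsilon\|_\varepsilon+c\|v_\varepsilon\|_K .
$$

Off $S$ we have $\Theta_h=\omega\ge\mu_\varepsilon\omega_\varepsilon$. So (F1) and (1) give, for every compact $L$,

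$$
\int_L\mu_\varepsilon^{\,n+1}|\theta v_\varepsilon|^2dV\le2\|\bar\partial^*_\varepsilon v_\varepsilon\|_\varepsilon^2+3c^2\|v_\varepsilon\|_K^2 .
$$

By Lemma 1 and (1), $v_\varepsilon\to v$ in $L^2$ over compact sets, and $\limsup\|\bar\partial^*_\varepsilon v_\varepsilon\|_\varepsilon\le\|\bar\partial^*v\|$. Let $\varepsilon\to0$ along the sequence of Lemma 1, and then let $L$ exhaust $M$. This gives

$$
\|\theta v\|^2\le2\|\bar\partial^*v\|^2+3c^2\|v\|_K^2 .
$$

Since $\|v\|^2\le\|\theta v\|^2+\|v\|_K^2$, the proposition holds with $C=3c^2+1$. ∎

For smooth $h$, Proposition B is the usual consequence of interior ellipticity and Rellich's lemma. Ohsawa's two original questions are therefore already answered at this point. The next section proves B directly for all $h$.

## 4. Local compactness

In Lemmas 2 and 3, $B\subset\mathbb C^n$ is a ball and $\varphi\not\equiv-\infty$ is psh on a larger ball. For a function or $(0,r)$-form $a$ on $B$, put

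$$
N_\varphi(a)^2=\sum_J\Big(\|a_J\|_{B,\varphi}^2+\|\bar\partial a_J\|_{B,\varphi}^2\Big).
$$

This is a Sobolev norm involving only $\bar z$-derivatives. It satisfies Rellich's lemma, however singular $\varphi$ is.

**Lemma 2.** *For every compact $L\subset B$, the functions $g$ with $N_\varphi(g)\le1$ form a relatively compact subset of $L^2(L,\varphi)$.*

*Proof.* We first treat holomorphic functions (compare [Ma, §5]). Let $\Omega\subset B$ be open and $X\subset\Omega$ compact. We claim:

$(*)$ A family of holomorphic functions bounded in $L^2(\Omega,\varphi)$ is relatively compact in $L^2(X,\varphi)$.

At each point, the germs $F$ with $|F|^2e^{-\varphi}$ integrable form an ideal. By (F4), the space

$$
\mathcal F=\{F\in\mathcal O(\Omega):|F|^2e^{-\varphi}\in L^1_{\rm loc}(\Omega)\}
$$

is closed in $\mathcal O(\Omega)$, so it is a Fréchet space. The restriction map $\mathcal F\to L^2(X,\varphi)$ has closed graph, since convergence in either space implies almost everywhere convergence of a subsequence. Hence it is continuous. As $\varphi$ is bounded above, the family in $(*)$ is bounded in unweighted $L^2$. By Montel's theorem it is relatively compact in $\mathcal O(\Omega)$, and hence in $\mathcal F$. This proves $(*)$.

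We now follow the familiar proof of Rellich's lemma by small cubes, with (F2) in place of Poincaré's inequality and holomorphic functions in place of constants.

Tile $\mathbb C^n$ by a grid of half-open cubes of side $s$, and let $Q$ range over the finitely many that meet $L$. Let $Q'$ be the concentric open cube of side $2s$. For small $s$ all the $Q'$ lie in $B$, and each point lies in at most $4^n$ of them.

Let $N_\varphi(g)\le1$. Solve $\bar\partial b=\bar\partial g$ on $Q'$ by (F2). Then $F_Q=g-b$ is holomorphic on $Q'$, and

$$
\|g-F_Q\|_{Q',\varphi}\le c_ns\,\|\bar\partial g\|_{Q',\varphi},\qquad c_n=4\sqrt{2n}.
$$

Squaring and summing over $Q$ gives

$$
\Big\|g-\sum_Q\mathbf 1_QF_Q\Big\|_{L,\varphi}\le2^nc_ns .
$$

Also $\|F_Q\|_{Q',\varphi}\le1+c_ns$. Apply $(*)$ with $\Omega=Q'$ and $X=\overline Q$. It shows that, for fixed $s$, the functions $\sum_Q\mathbf 1_QF_Q$ stay in a compact subset of $L^2(L,\varphi)$ as $g$ varies. Since $s$ is arbitrarily small, the set of all $g$ is totally bounded. ∎

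**Lemma 3.** *Every $\bar\partial$-closed $(0,q)$-form $f\in L^2(B,\varphi)$ equals $\bar\partial a$ for some $a$ with $N_\varphi(a)\le C_B\|f\|_{B,\varphi}$, where $C_B=1+2\operatorname{diam}B$.*

*Proof.* Suppose first that $\varphi$ is smooth. Let $a$ be the solution of least norm, so that $\|a\|_{B,\varphi}\le2\operatorname{diam}B\,\|f\|_{B,\varphi}$ by (F2). It remains to check that

$$
\sum_J\|\bar\partial a_J\|_{B,\varphi}^2\le\|f\|_{B,\varphi}^2.
$$

For $q=1$ this is an equality. For $q\ge2$, minimality makes $a$ orthogonal to all $\bar\partial$-closed forms, and hence to the range of $\bar\partial$. Thus $\bar\partial^*_\varphi a=0$, and (F3) gives the inequality.

In general, convolution gives smooth psh functions $\varphi_\nu\downarrow\varphi$ near $\overline B$. Let $a_\nu$ be the solution just found for $\varphi_\nu$. For $\nu\ge m$,

$$
N_{\varphi_m}(a_\nu)\le N_{\varphi_\nu}(a_\nu)\le C_B\|f\|_{B,\varphi}.
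$$

The $N_{\varphi_m}$ are equivalent Hilbert norms on one space. A subsequence of $(a_\nu)$ converges weakly in that space to a form $a$. Then $\bar\partial a=f$ and $N_{\varphi_m}(a)\le C_B\|f\|_{B,\varphi}$ for every $m$. Let $m\to\infty$ and use monotone convergence. ∎

*Proof of Proposition B.* Take a coordinate ball $B$ such that, on a larger ball, $E$ has a holomorphic frame $e$ whose weight is a psh function $\varphi$ plus a smooth function. The map

$$
f\mapsto f\wedge dz_1\wedge\dots\wedge dz_n\otimes e
$$

identifies $(0,r)$-forms with $E$-valued $(n,r)$-forms and commutes with $\bar\partial$. Under this identification the norms $\|\cdot\|_{B,\varphi}$ and $\|\cdot\|_B$ are equivalent.

Fix $\chi\in C_c^\infty(B)$ with $\chi\ge0$. By Lemma 3, $v_j=\bar\partial a_j$ on $B$ with $N_\varphi(a_j)$ bounded. By Lemma 2, applied to the coefficients, we may pass to a subsequence for which $a_j$ converges in $L^2(\operatorname{supp}\chi,\varphi)$.

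Put $v=v_j-v_l$ and $a=a_j-a_l$. The form $\chi a$, extended by zero, lies in $\operatorname{Dom}\bar\partial$, and $\chi v=\bar\partial(\chi a)-\bar\partial\chi\wedge a$. Taking the inner product with $v$ on $M$ gives

$$
\int_M\chi|v|^2dV=(\chi a,\bar\partial^*v)-(\bar\partial\chi\wedge a,v)\le C_\chi\|a\|_{\operatorname{supp}\chi}\big(\|\bar\partial^*v\|+\|v\|\big).
$$

The right side tends to $0$ as $j,l\to\infty$. Finally, choose finitely many such pairs $(B,\chi)$ with $\sum\chi\ge1$ on $K$, and take successive subsequences. ∎

This completes the proof of the Theorem.
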